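\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\CJ}{\mathrm{CJ}}
\newcommand{\wk}{\mathrm{w}}
\newcommand{\pA}{\phi_{\mathrm{A}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Detonations faster than the Chapman--Jouguet speed]{Self-sustained detonations faster than the Chapman--Jouguet speed for combustion Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the speed of a detonation in the piston problem for the combustion Euler (ZND) equations with an ignition temperature. The Chapman--Jouguet rule asserts that, for an irreversible exothermic reaction, a detonation not overdriven by the piston travels at the minimal speed $D_{\CJ}$, whatever the reaction rate. This is a theorem for waves that are steady and planar. We prove that it fails when either hypothesis is dropped, for every ideal gas and every heat release. In one dimension and in a uniform gas, we construct a single one-step rate law, uniformly close to the Arrhenius law of order $1/2$, which has self-sustained time-periodic detonations of every mean speed in an interval $[D_{\CJ},D_{\CJ}+\delta)$. In a straight circular tube, with a rate modulated by a passive catalyst, we construct steady weak detonations: heat release alone takes the shocked gas smoothly to a uniform supersonic state. Both families give global entropy solutions of the piston problem that violate the rule, the second even in a tube with a closed end.
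\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

An inviscid gas with one irreversible exothermic reaction obeys the Zeldovich--von Neumann--D\"oring (ZND) equations
\begin{equation}\label{ZND}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho\mathbf u)=0,\\
&\partial_t(\rho\mathbf u)+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
&\partial_t\big(\rho(e+\tfrac12|\mathbf u|^2)\big)+\dv\big(\rho\mathbf u(e+\tfrac12|\mathbf u|^2)+p\mathbf u\big)=q\rho\omega,\\
&\partial_t(\rho Y)+\dv(\rho\mathbf uY)=-\rho\omega .
\end{aligned}\right.
\end{equation}
The unknown $U=(\rho,\mathbf u,p,Y)$ consists of the density, velocity, pressure and reactant fraction. The constant $q>0$ is the heat release and $\omega\ge0$ is the reaction rate. The gas is ideal, with $\gamma>1$ and gas constant one:
\[
v=\frac1\rho,\qquad T=pv,\qquad e=\frac{T}{\gamma-1},\qquad c=\sqrt{\gamma T},\qquad S=\frac{\log(pv^\gamma)}{\gamma-1}.
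\]
The usual rate is $\omega=Y^\nu\pA(T)$, where $\nu>0$ is the order of the reaction and
\[
\pA(T)=T^{\vartheta}\mathrm e^{-\mathcal E/T}\quad\text{for }T>T_{\rm i},\qquad \pA(T)=0\quad\text{for }T\le T_{\rm i}
\]
is the Arrhenius function with ignition temperature $T_{\rm i}$. We use only that $\pA$ is smooth and positive above $T_{\rm i}$ and zero otherwise.

The gas fills a straight tube along the $x$-axis, to the right of a piston $x=u_{\mathfrak p}t$. We write $u$ for the axial velocity. Far ahead, the gas is in the unburnt state $U_0=(\rho_0,0,p_0,1)$.

\begin{definition}[Entropy solution]
An entropy solution is a bounded function $U\in BV_{\rm loc}$, with $\rho$ and $p$ bounded away from zero, which satisfies \eqref{ZND} and
$\partial_t(\rho S)+\dv(\rho\mathbf uS)\ge q\rho\omega/T$
as distributions, and whose velocity is tangent to the wall of the tube. It solves the piston problem if, in addition, $u=u_{\mathfrak p}$ on the piston.
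\end{definition}

The classical theory rests on steady planar waves, which we recall in section 2. A detonation of speed $D$ that burns $U_0$ completely must have $D\ge D_{\CJ}$, where
\[
D_{\CJ}-c_0^2/D_{\CJ}=\sqrt{2(\gamma^2-1)q},\qquad D_{\CJ}>c_0 .
\]
For $D>D_{\CJ}$ the conservation laws allow two burnt states. The \emph{strong} state is subsonic relative to the front, and the \emph{weak} state $U_{\wk}(D)=(\rho_{\wk},u_{\wk},p_{\wk},0)$ is supersonic. At $D=D_{\CJ}$ they merge into the sonic Chapman--Jouguet (CJ) state, with velocity $u_{\CJ}$. The gas behind the leading shock is subsonic, and steady planar heating cannot make it supersonic. So the weak state is excluded for every rate $\omega\ge0$ \cite{vN,CF,FD}. The only such wave that is \emph{self-sustained}, meaning that no sound wave from the burnt gas can overtake it, is the CJ wave. This leads to the following principle.

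\medskip\noindent\textbf{The Chapman--Jouguet rule.} \emph{If $0\le u_{\mathfrak p}\le u_{\CJ}$, an established detonation has mean speed $D_{\CJ}$, independently of the rate $\omega\ge0$.}\medskip

Detonations usually pulsate or have transverse structure, and the rule is routinely applied to them as well. We show that it is false in this generality. Our only assumption is that the planar CJ wave exists:
\begin{enumerate}
\item[$(\mathbf A)$] $T_0<T_{\rm i}$, and $T>T_{\rm i}$ at all states of the planar CJ wave from its shock to its burnt state.
\end{enumerate}
In particular, $\gamma>1$ and $q>0$ are arbitrary. The first result is for the one-dimensional system.

\begin{theorem}\label{thm1}
Assume $(\mathbf A)$ and let $\eta>0$. There exist $\delta>0$ and a function $\phi(v,p,z)$, $0\le z\le1$, which is smooth and positive for $T>T_{\rm i}$, vanishes for $T\le T_{\rm i}$, and satisfies $\sup|\phi-\pA|<\eta$, such that the following holds for the rate
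\[
\omega=\sqrt Y\,\phi(v,p,\sqrt Y).
\]
For every $D\in[D_{\CJ},D_{\CJ}+\delta)$, the one-dimensional system \eqref{ZND} has an entropy solution on $\mathbb R^2$ which is time-periodic in the frame of speed $D$. It contains two smooth curves $\chi_{\rm e}(t)<\chi_{\rm s}(t)$, both of mean speed $D$, with these properties.
\begin{enumerate}
\item[(i)] $U=U_0$ for $x>\chi_{\rm s}(t)$, and $x=\chi_{\rm s}(t)$ is a Lax shock. There is no other discontinuity.
\item[(ii)] Between the two curves, $U$ is smooth and $\omega>0$.
\item[(iii)] For $x\le\chi_{\rm e}(t)$ one has $Y=0$, $u=u_{\wk}(D)$ and $p=p_{\wk}(D)$.
\item[(iv)] The wave is self-sustained: $\dot\chi_{\rm e}=u+c$ on $x=\chi_{\rm e}(t)$.
\end{enumerate}
Consequently, for every $u_{\mathfrak p}<u_{\CJ}$ close to $u_{\CJ}$, the piston problem has a global entropy solution whose front has mean speed $D>D_{\CJ}$.
\end{theorem}

The second result is for steady waves in the tube $\{(x,y)\in\mathbb R\times\mathbb R^2:|y|<R\}$. The rate may now depend on a passive catalyst $Z$, which does not enter the equation of state and satisfies
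\begin{equation}\label{cat}
\partial_t(\rho Z)+\dv(\rho\mathbf uZ)=0 .
\end{equation}

\begin{theorem}\label{thm2}
Assume $(\mathbf A)$. Fix $\nu>0$, $R>0$, an integer $k\ge1$ and a smooth function $Z_0$ on $[0,1]$ with $Z_0'>0$. For every $D>D_{\CJ}$ close enough to $D_{\CJ}$ there is a positive $C^k$ function $f(Y,Z)$, equal to $1$ for $Y$ near $0$ and near $1$, such that \eqref{ZND}--\eqref{cat} with
\[
\omega=f(Y,Z)\,Y^\nu\pA(T)
\]
has an axisymmetric travelling wave of speed $D$ with these properties.
\begin{enumerate}
\item[(i)] Ahead of a plane Lax shock, $U=U_0$ and $Z=Z_0(|y|^2/R^2)$.
\item[(ii)] Behind the shock the wave is continuous, and it is of class $C^k$ where $Y>0$.
\item[(iii)] Outside a bounded section of the tube $U$ is independent of $y$, and it tends to the uniform supersonic state $U_{\wk}(D)$ at the rear.
\end{enumerate}
If $\nu<1$, the state $U_{\wk}(D)$ is reached at a finite distance. In that case, for every $u_{\mathfrak p}\in[0,u_{\CJ}]$ the piston problem has a global entropy solution whose front moves with the constant speed $D>D_{\CJ}$.
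\end{theorem}

\begin{remark}
For the rate and the piston speeds in Theorem \ref{thm1}, the steady CJ wave followed by a centered rarefaction is also a global solution. So the gas, the kinetics and the piston together do not determine the final speed of the front. Moreover, $U(\lambda t,\lambda x)$ solves \eqref{ZND} with rate $\lambda\omega$. As $\lambda\to\infty$ it converges to the weak detonation joining $U_{\wk}(D)$ to $U_0$, weakly in $\rho$ and in $L^1_{\rm loc}$ in $(u,p,Y)$. Thus the limit of infinite reaction rate need not exclude weak detonations.
\end{remark}

\begin{remark}
In Theorem \ref{thm2} the incoming gas is uniform in density, velocity, pressure and chemical energy, so $D_{\CJ}$ is unambiguous. Behind the shock, the flow passes from a uniform subsonic state to a uniform supersonic state in a duct of constant area, and it is heated at every point. Thermal choking is therefore not a consequence of the three-dimensional Euler equations.
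\end{remark}

\begin{remark}
The rate laws are constructed along with the waves, and the initial data of the piston solutions contain an established wave. We make no claim about stability or about the unmodified Arrhenius law. In Theorem \ref{thm1} the derivatives of $\phi-\pA$ need not be small, and $D-D_{\CJ}$ is of the order of the fourth power of the amplitude of the pulsation.
\end{remark}

Global entropy solutions of the one-dimensional ZND equations were obtained by Chen and Wagner \cite{CW} for the Cauchy problem and by Kuang and Zhao \cite{KZ} for the piston problem. Our starting point is the work of Hu and Kuang \cite{HK}, who included the ignition temperature and proved global existence and $L^1$ stability near a piston-driven inert shock. Zhang and Yu \cite{ZY} constructed piecewise smooth solutions for small heat release. In these results the piston sets the speed of the front, and the reaction is a perturbation. Pulsating detonations have long been known from computations \cite{FD}. Texier and Zumbrun \cite{TZ} derived them by Hopf bifurcation from viscous strong detonations, under spectral hypotheses.

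Weak detonations are known to occur when the heat release is not monotone \cite{vN,FD}, or when viscosity and heat conduction are important \cite{GS}. Neither effect is present here. White \cite{Wh} measured burnt states near the weak branch and attributed them to turbulence. The closest earlier works concern media whose chemical energy or thermodynamic state is not uniform. Mi, Timofeev and Higgins \cite{MTH} and Mi et al.\ \cite{MH} computed speeds above $D_{\CJ}$ for discrete energy sources, and traced them to fluctuations at the mean sonic point. Rajamanickam and Weiss \cite{RW} recently gave a formal multiple-scale theory of the speed in weakly fluctuating media, supported by computations. We know of no earlier rigorous example for \eqref{ZND}. The description of the sonic locus of an unsteady detonation as a forward characteristic follows Kasimov and Stewart \cite{KS}.

The mechanism behind Theorem \ref{thm1} is the following. A pulsating front leaves layers of varying density at constant pressure. For an ideal gas the conservation laws see only the mass average $\langle v\rangle$, whereas the travel time of a characteristic depends on $\langle\sqrt v\rangle$. Since $\langle\sqrt v\rangle^2<\langle v\rangle$, a front that is sonic for the characteristics has its averaged burnt state on the weak branch. The gap between these two sound speeds is familiar for layered media \cite{KL}. The difficulty is to reach the layered state exactly, with positive heating, the same total heat for every particle, and a rate that is a function of the state. We do this with an explicit solution at the sonic end and a gluing argument in the subsonic zone.

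For Theorem \ref{thm2} the difficulty is the passage through the speed of sound. In the transonic small disturbance scaling \cite{CC} it becomes a differential inequality. In a plane channel the inequality has no solution of the required kind. In a circular tube, focusing on the axis removes the obstruction. We lift a solution of the inequality to an exact Euler flow and then cancel the shear that it produces.

Section 2 recalls the planar steady waves. Section 3 proves Theorem \ref{thm1}. Section 4 solves the transonic inequality, and section 5 uses it to prove Theorem \ref{thm2}. Apart from those of sections 1 and 2, symbols are local to each section.

\section{Planar steady waves}

For a planar wave of speed $D>c_0$ entering $U_0$, set
\[
m=\rho_0D,\qquad P=p_0+m^2v_0,\qquad p_*=\frac{P}{\gamma+1},\qquad N_*=\gamma p_*,\qquad N=m^2v .
\]
Let $H=e+pv+\frac12(D-u)^2$ be the total enthalpy in the frame of the wave. The conservation laws read
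\begin{equation}\label{RH}
p+N=P,\qquad u=m(v_0-v)=\frac{p-p_0}{m},\qquad H+qY=H_0+q .
\end{equation}
The first two relations give
\begin{equation}\label{Hplane}
m^2H=\frac{\gamma}{\gamma-1}pN+\frac{N^2}2=\frac{\gamma+1}{2(\gamma-1)}\big(N_*^2-(p-p_*)^2\big),
\end{equation}
and then the third becomes
\begin{equation}\label{Ray}
\begin{gathered}
(p-p_*)^2=d^2+\frac{2(\gamma-1)}{\gamma+1}m^2qY,\\
d^2=\frac{m^2}{(\gamma+1)^2}\Big(\big(D-c_0^2/D\big)^2-2(\gamma^2-1)q\Big).
\end{gathered}
\end{equation}
The squared Mach number relative to the front is $N/(\gamma p)$, so the flow is subsonic exactly when $p>p_*$. The leading shock produces the von Neumann state, with
\begin{equation}\label{Neu}
p_{\rm N}=2p_*-p_0>p_*,\qquad u_{\rm N}=\frac2{\gamma+1}\Big(mv_0-\frac{\gamma p_0}m\Big).
\end{equation}
For $D\ge D_{\CJ}$ take $d\ge0$. The strong and weak states have pressures $p_*+d$ and $p_{\wk}=p_*-d$. If $d>0$, then \eqref{Ray} shows that a continuous profile cannot cross $p=p_*$. This is the classical exclusion of the weak state.

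Near $D_{\CJ}$, the speed $D$ is a smooth function of $d^2$ with positive derivative. Hence the weak state depends smoothly on $d$, and
\begin{equation}\label{weak}
p_{\wk}=p_{\CJ}-d+O(d^2),\qquad u_{\wk}=u_{\CJ}-d/m_{\CJ}+O(d^2).
\end{equation}

\section{Construction of the periodic detonations}

In this section $x$ is the Lagrangian mass coordinate. For piecewise smooth solutions away from vacuum, the Lagrangian and Eulerian formulations are equivalent. We choose the unit of mass so that $m_{\CJ}=1$. With $z=\sqrt Y$, the equations in the reaction zone are
\begin{gather}
v_t=u_x,\qquad u_t+p_x=0,\qquad (e+\tfrac12u^2+qY)_t+(pu)_x=0,\label{Lag}\\
z_t=-\tfrac12\phi(v,p,z).\label{rate}
\end{gather}
For smooth solutions the energy equation can be replaced by
\begin{equation}\label{heat}
vp_t+\gamma pv_t=-(\gamma-1)qY_t .
\end{equation}

The CJ wave for $\phi=\pA$ is a function $\bar U(\tau)$ of $\tau=t-x$, with its shock at some $\tau_0<0$ and its burnt end at $\tau=0$. By \eqref{Ray}, $\bar p-p_{\CJ}$ is a positive multiple of $\bar z$. Also $\bar z'=-\bar\phi/2$, where $\bar\phi=\pA(\bar T)$. Thus $\bar U$ extends smoothly to a neighborhood of $[\tau_0,0]$, and
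\begin{equation}\label{prof}
\bar p'=\bar u'=-\bar v'<0,\qquad \gamma\bar p-\bar v=(\gamma+1)(\bar p-p_{\CJ})>0\quad\text{for }\tau<0 .
\end{equation}
We call $\Gamma=\{(\bar v,\bar p,\bar z)(\tau):\tau_0\le\tau\le0\}$ the CJ path.

\subsection{The sonic end of the reaction zone}

The waves will depend on a small amplitude $A\in\mathbb C$. Put
\[
\mu=|A|^2,\qquad B=A\mathrm e^{ix},\qquad \alpha(x)=1+\re B,
\]
and let $\langle\cdot\rangle$ be the mean over a period in $x$. The means $\langle\alpha^{-2}\rangle=1+\frac32\mu+\cdots$ and $\langle\alpha^{-4}\rangle=1+5\mu+\cdots$ are convergent power series in $\mu$. We determine $d$, and with it $D$, $m$ and the weak state, from
\begin{equation}\label{speed}
\frac{m^2v_{\wk}}{\gamma p_{\wk}}\equiv1+\frac{(\gamma+1)d}{\gamma p_{\wk}}=\frac{\langle\alpha^{-4}\rangle}{\langle\alpha^{-2}\rangle^2}=1+2\mu+O(\mu^2).
\end{equation}
By the implicit function theorem, $d$ is smooth in $\mu$ near $0$, with $d(0)=0$ and $d'(0)>0$. So $m=1+O(\mu^2)$, and small amplitudes give all speeds in an interval $[D_{\CJ},D_{\CJ}+\delta)$. Define
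\begin{equation}\label{n}
n(x)=\frac{\alpha^{-2}}{m\langle\alpha^{-2}\rangle},\qquad\text{so that}\qquad \langle n\rangle=\frac1m,\quad \langle\gamma p_{\wk}n^2\rangle=v_{\wk}.
\end{equation}
Let $t_{\rm e}(x)$ be the primitive of $n$ with $\langle t_{\rm e}-x/m\rangle=0$, and let $s=t-t_{\rm e}(x)$. For $s\ge0$ we take the burnt flow
\begin{equation}\label{burnt}
(v,u,p,Y)=(\gamma p_{\wk}n(x)^2,\ u_{\wk},\ p_{\wk},\ 0).
\end{equation}
It solves \eqref{Lag}. Its Lagrangian sound speed is $\sqrt{\gamma p/v}=1/n$, so the curve $s=0$ is a forward characteristic.

Define $G(s)$ by $G''=\bar p-p_{\CJ}$ and $G(0)=G'(0)=0$. For small $s\le0$ set
\begin{equation}\label{end}
\begin{gathered}
v=\gamma p_{\wk}n^2-\alpha n^2G''+(\alpha-1)G,\\
u=u_{\wk}+\alpha nG''-\alpha'G',\qquad p=p_{\wk}+\alpha G'',
\end{gathered}
\end{equation}
and define $Y$ by \eqref{heat} with $Y=0$ at $s=0$. For $A=0$ this is the CJ wave.

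\begin{lemma}\label{lem:end}
There is a smooth positive function $\phi_{\rm e}(v,p,z)$ near $(v_{\CJ},p_{\CJ},0)$, independent of $A$ and equal to $\pA$ on $\Gamma$, such that \eqref{end} solves \eqref{Lag}--\eqref{rate} with $\phi=\phi_{\rm e}$ for all small $A$ and small $s\le0$.
\end{lemma}

\begin{proof}
We have $\alpha''=1-\alpha$ and $2\alpha'n+\alpha n'=0$. So \eqref{end} differs from \eqref{burnt} by $(-W_{xx},-W_{xt},W_{tt})$, with $W=\alpha G(s)$. The first two equations of \eqref{Lag} follow.

Now regard $v$, $p$ and $Y$ as smooth functions of three independent variables $(\alpha,s,\mu)$ near $(1,0,0)$. Direct computation gives
\[
vp_t+\gamma pv_t=-(\gamma+1)\alpha^2n^2G''G'''+(\alpha-1)(\alpha GG'''+\gamma pG').
\]
Since $G''(s)=\bar p'(0)s+O(s^2)$, the right side equals $-(\gamma+1)\alpha^2n^2\bar p'(0)^2s+O(s^2)$. Hence $Y$ is $s^2$ times a smooth positive function, and $z$ is $-s$ times a smooth positive function. At $(1,0,0)$,
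\[
z_s<0,\qquad z_\alpha=z_\mu=p_\alpha=0,\qquad p_\mu=-d'(0)\ne0,\qquad v_\alpha=-4\gamma p_{\CJ}\ne0 .
\]
Therefore $(\alpha,s,\mu)\mapsto(v,p,z)$ is a local diffeomorphism. Let $\phi_{\rm e}$ be $-2z_s$, expressed in the variables $(v,p,z)$.
\end{proof}

\subsection{The linearized problem}

Put $\xi=t-x/m$. We call a family of flows \emph{equivariant} if it is a smooth function of $(B,\xi)$. The family \eqref{end} is equivariant. For an equivariant family that reduces to $\bar U$ at $A=0$, we can use $(x,\tau)$ as coordinates, where $\tau$ is defined by $z=\bar z(\tau)$. The equations become
\begin{gather*}
v_\tau+t_xu_\tau-t_\tau u_x=0,\qquad u_\tau-t_xp_\tau+t_\tau p_x=0,\\
vp_\tau+\gamma pv_\tau=-(\gamma-1)q\bar Y',\qquad t_\tau=\bar\phi/\phi .
\end{gather*}
Define the \emph{first variation} $(\hat v,\hat u,\hat p,\hat t)(\tau)$ by
\[
(v,u,p,\xi)=(\bar v,\bar u,\bar p,\tau)+\re\big(B\,(\hat v,\hat u,\hat p,\hat t)\big)+O(|B|^2).
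\]
If $\phi=\pA$ on $\Gamma$, it satisfies
\begin{gather}
\begin{gathered}
\hat v'+\hat u'+i\bar p'\hat t-i\hat u=0,\qquad \hat u'-\hat p'-i\bar p'\hat t+i\hat p=0,\\
\bar v\hat p'+\gamma\bar p\hat v'+\bar p'(\hat v-\gamma\hat p)=0,
\end{gathered}\label{L1}\\
\bar\phi\,\hat t'=-\phi_v\hat v-\phi_p\hat p .\label{L2}
\end{gather}
By \eqref{prof}, this is a regular system of ordinary differential equations on $[\tau_0,0)$.

We prescribe the shock as
\begin{equation}\label{shock}
t=t_{\rm s}(x)=x/m+\tau_0+\re(iB).
\end{equation}
Its mass speed is $1/t_{\rm s}'=1+\re B+O(|B|^2)$. Behind it we put the von Neumann state for that speed, with $z=1$. The corresponding data for the first variation are
\begin{equation}\label{Ldata}
(\hat v,\hat u,\hat p)(\tau_0)=\partial_m(v_{\rm N},u_{\rm N},p_{\rm N})\big|_{m=1},\qquad \hat t(\tau_0)=i .
\end{equation}

\begin{lemma}\label{lem:lin}
There is a smooth positive function $\phi_1$ near $\Gamma$ with the following properties. It equals $\pA$ on $\Gamma$ and for $z$ near $1$, and it equals $\phi_{\rm e}$ for $z$ near $0$. The solution of \eqref{L1}, \eqref{L2}, \eqref{Ldata} with $\phi=\phi_1$ coincides near $\tau=0$ with the first variation of \eqref{end}. On some open interval $I\subset(\tau_0,0)$, the numbers $\hat v(\tau)$ and $\hat p(\tau)$ are linearly independent over $\mathbb R$.
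\end{lemma}

\begin{proof}
We construct the solution first and $\phi_1$ afterwards. Put
\[
\sigma=\frac{\bar v\hat p+\gamma\bar p\hat v}{\gamma-1},\qquad b=\hat v+\hat p,\qquad y=\hat v+2\hat u-\hat p .
\]
By \eqref{prof}, this change of unknowns is invertible for $\tau<0$. The third equation of \eqref{L1}, and the sum and difference of the first two, become
\begin{equation}\label{L3}
\sigma'=\bar p'b,\qquad 2y'=i(y-b),\qquad 2\bar p'\hat t=\hat u+\hat p+ib' .
\end{equation}
So any smooth complex function $\sigma$, together with a solution $y$ of the middle equation, gives a solution of \eqref{L1}. Where $\sigma\ne0$ write $\sigma=\mathrm e^{\lambda+i\theta}$. The pair $(\hat v,\hat p)$ is obtained from $(\sigma,\sigma')$ by a real invertible matrix. It is therefore independent over $\mathbb R$ exactly when $\theta'\ne0$.

\textbf{Step 1}. \emph{Near the shock.} Solve \eqref{L1}, \eqref{L2}, \eqref{Ldata} with $\phi=\pA$. At $\tau_0$ the numbers $\hat v,\hat u,\hat p$ are real, and $\hat u,\hat p>0$ by \eqref{Neu}. Differentiating the Hugoniot relation $e-e_0=\frac12(p+p_0)(v_0-v)$ in $m$ gives $\sigma(\tau_0)=(v_0-v_{\rm N})^2>0$. By \eqref{L3},
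\[
\im\sigma'(\tau_0)=0,\qquad \im\sigma''(\tau_0)=\bar p'(\hat u+\hat p)<0 .
\]
Hence $\sigma\ne0$ and $\theta'<0$ on a short interval $(\tau_0,\tau_1]$.

\textbf{Step 2}. \emph{Near the burnt end.} At fixed $z$, the pair $(v,p)$ in \eqref{end} is a function of $(\alpha,\mu)$. So its first variation $(\hat v,\hat p)$ is real, and then $\hat t'$ is real by \eqref{L2}. At $\tau=0$ we have $\hat p=0$ and $\hat v\neq0$. Hence $\sigma$ is real and nonzero on a short interval $[\tau_3,0]$, where we keep this solution.

Extend the constant $\theta$ smoothly to the left of $\tau_3$, with $\theta'<0$ for $\tau<\tau_3$, and impose
\begin{equation}\label{real}
\im(\hat t'/\sigma)=0 .
\end{equation}
By \eqref{L3}, $\hat t'$ is $i\sigma'''/(2\bar p'^2)$ plus a linear combination of $\sigma,\sigma',\sigma'',y$. So \eqref{real} expresses $\lambda'''$ as a smooth function of $(\tau,\lambda,\lambda',\lambda'',y)$. Together with the equation for $y$, this is a regular system, and it is already satisfied for $\tau\ge\tau_3$. It continues the solution smoothly to a short interval $[\tau_2,\tau_3]$, with $\tau_2>\tau_1$.

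\textbf{Step 3}. \emph{The connection.} Join the two pieces of $\sigma$ smoothly across $[\tau_1,\tau_2]$, keeping $\sigma\neq0$ and $\theta'<0$. This is possible with as many turns around the origin as we wish. By \eqref{L3} and an integration by parts, the two pieces of $y$ match if and only if
\begin{equation}\label{moment}
\int_{\tau_1}^{\tau_2}\kappa\sigma\,d\tau,\qquad\text{where }\ \kappa=\big(\mathrm e^{-i\tau/2}/\bar p'\big)',
\end{equation}
has a certain value determined by the end data. The function $\kappa$ never vanishes, because $\bar p'$ is real. With enough turns, $\kappa\sigma$ takes every direction in $\mathbb C$ on $(\tau_1,\tau_2)$. The convex cone
\[
\Big\{\int g\kappa\sigma\,d\tau:\ 0\le g\in C_c^\infty(\tau_1,\tau_2)\Big\}
\]
is then dense in $\mathbb C$, hence equal to $\mathbb C$. Replacing $\sigma$ by a suitable $(1+g)\sigma$ gives \eqref{moment} the required value and does not change $\theta$.

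\textbf{Step 4}. \emph{The rate.} On $I=(\tau_0,\tau_3)$ the numbers $\hat v,\hat p$ form a real basis of $\mathbb C$. On $(\tau_2,0)$, $\hat t'$ is a real multiple of $\sigma$. So on each of these intervals $\bar\phi\,\hat t'=-k_1\hat v-k_2\hat p$ with smooth real $k_1,k_2$. There \eqref{L2} holds for
\[
\phi=\bar\phi(\tau)+k_1(\tau)\big(v-\bar v(\tau)\big)+k_2(\tau)\big(p-\bar p(\tau)\big),\qquad \tau=\bar z^{-1}(z).
\]
Near the two ends it holds for $\pA$ and $\phi_{\rm e}$. Patch these four functions by a partition of unity in $z$. This preserves \eqref{L2} and the values on $\Gamma$, and gives $\phi_1$.
\end{proof}

\subsection{Gluing in the subsonic zone}

We use a standard fact on smoothly diagonalizable quasilinear hyperbolic systems in one space variable \cite{LY}. Suppose a smooth solution is given on a closed strip foliated by noncharacteristic lines. Then nearby smooth periodic Cauchy data, on a curve close to one edge, have a unique solution up to the other edge. This solution depends smoothly on parameters. The characteristic speeds of \eqref{Lag}--\eqref{rate} are $0,0,\pm\sqrt{\gamma p/v}$. By \eqref{prof}, the lines $t-x=\tau<0$ are noncharacteristic for $\bar U$.

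\begin{proposition}\label{prop:glue}
For small $A$ there is an equivariant family of solutions of \eqref{Lag} in $t_{\rm s}(x)\le t\le t_{\rm e}(x)$, with $z_t<0$, which takes the von Neumann data on the shock \eqref{shock} and equals \eqref{end} near $t=t_{\rm e}(x)$. It reduces to $\bar U$ at $A=0$, and its first variation is that of Lemma \ref{lem:lin}. It satisfies \eqref{rate} with $\phi=\phi_1$, except where $z$ lies in a fixed compact subset of $\bar z(I)$.
\end{proposition}

\begin{proof}
Fix $[\tau',\tau'']\subset I$. Solve \eqref{Lag}--\eqref{rate} with $\phi=\phi_1$ from the shock up to $\xi=\tau''$, and call the solution $U^-$. Continue \eqref{end} by the same equations down to $\xi=\tau'$, and call the result $U^+$. Both families are equivariant, by uniqueness. By Lemma \ref{lem:lin} they have the same first variation. So $U^+-U^-=O(|A|^2)$, with all derivatives, on the strip $\tau'\le\xi\le\tau''$.

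The equations \eqref{Lag} say that the forms
\[
\Omega_1=v\,dx+u\,dt,\quad \Omega_2=u\,dx-p\,dt,\quad \Omega_3=(e+\tfrac12u^2+qY)\,dx-pu\,dt
\]
are closed on the cylinder $\mathbb R^2/(2\pi,2\pi/m)\mathbb Z$. For $U^-$, the jump conditions show that their periods are those of the constant state $U_0$. For $U^+$ we compute the periods on $s=0$. Since $e$ is linear in $v$ at fixed $p$, \eqref{n} and \eqref{burnt} show that they are those of the constant state $U_{\wk}$. By \eqref{RH}, the two sets of periods agree.

Hence $\Omega_j^+-\Omega_j^-=dF_j$ on the strip, with periodic $F_j$. The form $F_1dx+F_2dt$ is closed, and it becomes exact after a constant is added to $F_1$. So there is a periodic function $W$ with
\[
(v,u,p)^+-(v,u,p)^-=\mathcal HW,\qquad\text{where }\ \mathcal HW=(W_{xx},W_{xt},-W_{tt}).
\]
Normalized to have mean zero, $W$ is unique, equivariant and $O(|A|^2)$.

Let $\chi(\xi)$ be smooth, equal to $0$ near $\tau'$ and to $1$ near $\tau''$. Let $0\le\beta\in C_c^\infty(\tau',\tau'')$, $\beta\not\equiv0$. For a periodic function $\zeta(x)$ put
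\begin{equation}\label{glued}
(v,u,p)=(v,u,p)^-+\mathcal H\big(\chi(\xi)W+\beta(\xi)\zeta(x)\big).
\end{equation}
This solves the first two equations of \eqref{Lag} and joins $(v,u,p)^-$ to $(v,u,p)^+$. Define $Y$ by the third equation, with $Y=Y^-$ near $\xi=\tau'$. Near $\xi=\tau''$ the difference $q(Y-Y^+)$ is a function $M[\zeta](x)$ of $x$ alone. We must make it vanish.

The periods of $\Omega_3$ give $\langle M[0]\rangle=0$. So $M[0]=F'$ with $F$ periodic, of mean zero and $O(|A|^2)$. Denote the flow \eqref{glued} with $\zeta=0$ by a superscript $\circ$. Integrating the energy equation in $t$, we find
\begin{gather*}
M[\zeta]=\frac{d}{dx}\Big(F-\int(pu-p^\circ u^\circ)\,dt\Big),\\
\int(pu-p^\circ u^\circ)\,dt=a_1\zeta'+a_2\zeta+a_3\zeta^2,
\end{gather*}
where
\[
a_1=\int p^\circ\beta'\,d\xi,\qquad a_2=-\int\Big(\frac{p^\circ}m+u^\circ\Big)\beta''\,d\xi,\qquad a_3=\frac1m\int(\beta'')^2\,d\xi .
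\]
The term in $\zeta\zeta'$ is absent because $\int\beta'\beta''=0$. It thus suffices to find $\zeta$ of mean zero and a constant $C$ with
\begin{equation}\label{Ric}
a_1\zeta'+a_2\zeta+a_3\zeta^2=F+C .
\end{equation}
At $A=0$ the coefficients are constant, $F=0$, and $a_1=-\int\bar p'\beta>0$. The linear map $(\zeta,C)\mapsto a_1\zeta'+a_2\zeta-C$, from $\{\zeta\in C^1_{\rm per}:\langle\zeta\rangle=0\}\times\mathbb R$ to $C^0_{\rm per}$, is Fredholm of index zero. It is injective by Fourier series, so it is invertible. The implicit function theorem gives a unique small solution of \eqref{Ric}, which is smooth in $A$ and $O(|A|^2)$. Uniqueness implies $\zeta(x;A)=\zeta(0;A\mathrm e^{ix})$, so $\zeta$ is a smooth function of $B$.

The glued flow differs from $U^-$ by $O(|A|^2)$ on the strip, and equals $U^\pm$ on the two sides of it. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
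For the family of Proposition \ref{prop:glue}, the defect $\mathcal R=-2z_t-\phi_1(v,p,z)$ is a smooth function of $(B,z)$ that vanishes at $B=0$. Its support in $z$ lies in the interior of a compact interval $J\subset\bar z(I)$. For $z\in J$, the differential of $B\mapsto(v,p)$ at $B=0$ is $B\mapsto(\re B\hat v,\re B\hat p)$, which is invertible by Lemma \ref{lem:lin}. So $(B,z)\mapsto(v,p,z)$ is a diffeomorphism from $\{|B|<\epsilon\}\times J$ onto a neighborhood of $\Gamma$ in $\{z\in J\}$, for some $\epsilon>0$.

We may therefore regard $\mathcal R$ as a smooth function of $(v,p,z)$ near $\Gamma$, equal to zero for $z\notin J$. The function $\phi_2=\phi_1+\mathcal R$ does not depend on $A$ and equals $\pA$ on $\Gamma$. Every member of the family solves \eqref{rate} with $\phi=\phi_2$.

Let $0\le\chi_\Gamma\le1$ be a smooth cutoff, equal to $1$ near $\Gamma$ and compactly supported in the set where $T>T_{\rm i}$, $\phi_2>0$ and $|\phi_2-\pA|<\eta$. Set $\phi=\pA+\chi_\Gamma(\phi_2-\pA)$. For small $A$ the reaction zone takes its values where $\chi_\Gamma=1$. Extend the flow by $U_0$ ahead of the shock and by \eqref{burnt} behind the reaction zone. In both regions $\omega=0$. The shock is close to that of the CJ wave, so it is a Lax shock, and its mean Eulerian speed is $mv_0=D$. This proves (i)--(iv), and by \eqref{speed} every $D\ge D_{\CJ}$ close to $D_{\CJ}$ occurs.

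Finally, a burnt particle moves with the constant velocity $u_{\wk}(D)$. After a translation, its path can serve as the piston. By \eqref{weak}, $u_{\wk}(D)$ takes all values slightly below $u_{\CJ}$.
\end{proof}

\section{The transonic differential inequality}

On the disc $|y|\le2$ we use the variable $s=|y|^2/4\in[0,1]$. For radial functions the Laplacian is $\Delta=\partial_s(s\,\partial_s)$. For a function $\Phi(\tau,s)$ put
\[
K=\Phi_\tau,\qquad \mathcal N[\Phi]=KK_\tau-\Delta\Phi .
\]
In section 5, $\tau$ will increase upstream, $K>0$ will mean supersonic flow, and $\mathcal N[\Phi]$ will be the rate of heating.

\begin{proposition}\label{prop:tsd}
There is a smooth function $\Phi$ on a rectangle $[\tau_-,\tau_+]\times[0,1]$ such that
\begin{enumerate}
\item[(i)] $\mathcal N[\Phi]>0$ everywhere;
\item[(ii)] $\Phi_s=0$ on $s=1$ and for $\tau$ near $\tau_\pm$, and $\int_{\tau_-}^{\tau_+}\Phi_s\,d\tau=0$ for all $s$;
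\item[(iii)] $K>0$ at $\tau=\tau_-$ and $K<0$ at $\tau=\tau_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build a piecewise smooth function of class $C^{1,1}$, with $\mathcal N$ bounded below by a positive constant, and smooth it at the end. The letters $c,C$ denote positive constants independent of the large parameter of the current step.

\textbf{Step 1}. \emph{A separable solution and a curve.} Let $h=1-s$, so that $\Delta h=-1$. For small $\delta>0$ define $\beta(\tau)$ and $b=\beta'$ by
\[
(b+\delta)b'=-\beta,\qquad \beta(0)=0,\qquad b(0)=1 .
\]
Then $\beta^2=\frac23(1-b^3)+\delta(1-b^2)$, and $b$ decreases to a simple zero at some $\tau_*>0$. On $[0,\tau_*]$,
\begin{equation}\label{sep}
\mathcal N[\beta h]=\beta\Big(1-\frac{bh^2}{b+\delta}\Big)\ge0 .
\end{equation}
Put
\[
X(\tau)=\int_\tau^{\tau_*}\frac{d\tau'}{\sqrt{b(\tau')}},\qquad \varrho(s)=\int_0^s\sqrt{\frac{1-s'}{s'}}\,ds' .
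\]
By dominated convergence, as $\delta\to0$,
\begin{equation}\label{key}
X(0)=\int_0^1\frac{(b+\delta)\,db}{\sqrt b\,\beta}\longrightarrow\sqrt{\frac32}\int_0^1\frac{\sqrt b\,db}{\sqrt{1-b^3}}=\sqrt{\frac23}\,\frac\pi2<\frac\pi2=\varrho(1).
\end{equation}
Fix $\delta$ and $\lambda<1$ with $X(0)<\lambda\varrho(1)$. The equation $X(\sigma(s))=\lambda\varrho(s)$ defines a decreasing function $\sigma$ on an interval $[0,s_1]$, with $s_1<1$, $\sigma(0)=\tau_*$ and $\sigma(s_1)=0$. The functions $X^2$ and $\varrho^2$ are smooth with nonzero derivative at $\tau_*$ and at $0$, respectively. So $\sigma$ is smooth and $\sigma'<0$ on all of $[0,s_1]$. Differentiation gives
\begin{equation}\label{space}
s\sigma'^2=\lambda^2b(\sigma)h .
\end{equation}

Choose $\kappa$ and $s_2\in(s_1,1)$ with $\lambda^2h(s_1)<\kappa<h(s_2)$. Extend $\sigma$ to a smooth nonincreasing function on $[0,1]$, constant on $[s_2,1]$, with $s\sigma'^2<\kappa$ on $[s_1,1]$. Then $\sigma(1)<0$. Redefine $h$ on $(s_2,1]$ so that it stays smooth and is constant near $s=1$.

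\textbf{Step 2}. \emph{Starting from a uniform state.} Let $\tau_-=\sigma(1)-1$. For small $\epsilon\in(0,|\sigma(1)|)$ define $\Phi_1=\int_{\tau_-}^\tau K_1$, where
\[
K_1=\begin{cases}
\kappa+\epsilon(\tau+\epsilon),&\tau_-\le\tau\le-\epsilon,\\
\kappa+(1+\tau/\epsilon)(h-\kappa),&-\epsilon\le\tau\le0,\\
b(\tau)h,&0\le\tau\le\tau_* .
\end{cases}
\]
In the first strip $\mathcal N[\Phi_1]=\epsilon K_1>0$. In the second, for $s\le s_2$, we have $\Delta\Phi_1\le0$ and $\mathcal N[\Phi_1]\ge\kappa(h-\kappa)/\epsilon>0$. In the third, $\Phi_1=(\beta+\epsilon/2)h+\text{const}$, so \eqref{sep} gives $\mathcal N[\Phi_1]\ge\epsilon/2$ for $s\le s_2$. Thus $\mathcal N[\Phi_1]$ has a positive lower bound on $\{\tau\le\sigma(s)\}$ and near the point $(\tau_*,0)$. Moreover, for small $\epsilon$, \eqref{space} and the choice of $\kappa$ give
\[
E(s):=K_1(\sigma(s),s)-s\sigma'(s)^2>0\quad\text{for }0<s\le1,\qquad E(0)=0 .
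\]

\textbf{Step 3}. \emph{A subsonic core.} Let $\Phi_2=\Phi_1+\frac L2(\tau-\sigma(s))_+^2$ for $\tau\le\tau_*$. Where $t=\tau-\sigma(s)>0$,
\begin{align*}
\mathcal N[\Phi_2]&=\mathcal N[\Phi_1]+L(K_1-s\sigma'^2)+Lt\,(L+\partial_\tau K_1+\Delta\sigma)\\
&\ge\mathcal N[\Phi_1]+LE(s)+L(L-C)t .
\end{align*}
Outside a neighborhood of $(\tau_*,0)$ we have $E+t\ge c$. So for large $L$, $\mathcal N[\Phi_2]$ has a positive lower bound on $[\tau_-,\tau_*]\times[0,1]$. Also $\Delta\Phi_2(\tau_*,0)=-\beta(\tau_*)-\epsilon/2<0$.

Fix $L$ and set $\Phi=\Phi_2-\epsilon'\tau$ for $\tau\le\tau_*$. If $\epsilon'>0$ is small, the positive lower bound persists and $K>0$ at $\tau_-$. Let $\Phi_*$ and $K_*$ be the values of $\Phi$ and $K$ at $\tau_*$. The function $K_*=L(\tau_*-\sigma)-\epsilon'$ has a single zero $s_0>0$, which is close to $0$. It is negative for $s<s_0$ and positive for $s>s_0$. Choose $0<s'<s_0<s''$ such that $\Delta\Phi_*<0$ on $[s',s'']$.

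\textbf{Step 4}. \emph{Spreading the core to the wall.} Let $G$ be a primitive of $-(1-s)\mathrm e^{-\Lambda s}$. It is strictly decreasing, $G'(1)=0$, and
\[
\Delta G=\mathrm e^{-\Lambda s}\big(\Lambda s(1-s)+2s-1\big)>0\quad\text{on }[s',1]
\]
for a large $\Lambda$, which we fix. For $t=\tau-\tau_*\ge0$ continue $\Phi$ by
\[
K=K_*+M(t+t^2)\big(a(t)-G\big).
\]
First take $a\equiv G(s_0)$ and write $F=a-G$. Then $FK_*\ge0$ and
\begin{multline*}
\mathcal N[\Phi]=M^2(t+t^2)(1+2t)F^2+M(1+2t)FK_*\\
+M\Big(\frac{t^2}2+\frac{t^3}3\Big)\Delta G-\Delta\Phi_*-t\Delta K_* .
\end{multline*}
On $[s',s'']$ this is at least $cMt^2+c-Ct$. Elsewhere it is at least
\[
cM^2(t+t^3)+cM-CM(t^2+t^3)-C(1+t).
\]
For large $M$ both expressions have a positive lower bound on $t\ge0$.

We also take $M$ so large that
\[
2M^2(a-G)^2+\tfrac13M\Delta G\ge1\qquad\text{for }s\in[0,1],\ \ a\in[G(1)-1,G(s_0)].
\]
This is possible because $G-a\ge G(s')-G(s_0)>0$ for $s\le s'$. Fix $M$. If $a(t)$ varies in this range, then $\Delta\Phi$ is unchanged, and for large $t$
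\[
t^{-3}\mathcal N[\Phi]=2M^2(a-G)^2+\tfrac13M\Delta G+O\big(t^{-1}+t|a'(t)|\big).
\]
Since $\int^\infty dt/t=\infty$, we can keep $a=G(s_0)$ up to a large time, and then lower it smoothly to $G(1)-1$ while the error term stays below $1/2$. At some later $\tau_1$ we have $K\le-1$ for all $s$. The condition $\Phi_s(\tau,1)=0$ holds throughout.

\textbf{Step 5}. \emph{Return to a uniform state.} Let $Q=\int_{\tau_-}^\tau(\Phi-\Phi|_{s=1})$, which is smooth for $\tau>\tau_*$. Let $\chi(\tau)$ be smooth, equal to $1$ up to a neighborhood of $\tau_1$ and to $0$ for $\tau\ge\tau_1+1$. Put $\tau_+=\tau_1+2$ and replace $\Phi$ by
\[
\Phi|_{s=1}+(\chi Q)_\tau-\tfrac12L'(\tau-\tau_1)_+^2 .
\]
Nothing changes for $\tau\le\tau_1$, and (ii) now holds. On $(\tau_1,\tau_+]$ we have $K_\tau\le C-L'$ and $|\Delta\Phi|\le C$. For large $L'$ it follows that $K\le-1$ and $\mathcal N[\Phi]\ge L'-2C>0$ there.

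\textbf{Step 6}. \emph{Smoothing.} The function $\Phi$ is a finite sum of smooth functions multiplied by indicators of sets $\{\tau>\varsigma(s)\}$ with smooth $\varsigma$. So its mollification $\Phi^r$, in $\tau$ alone and at scale $r$, is smooth in both variables. Since $K$ is Lipschitz, $\mathcal N[\Phi^r]=(\mathcal N[\Phi])^r+O(r)$. For small $r$, the function $\Phi^r$ has properties (i)--(iii) on a slightly shorter rectangle.
\end{proof}

\begin{remark}
The geometry enters through the inequality \eqref{key}. In a plane channel, where $\Delta=\partial_y^2$, the proposition is false. As long as $K>0$, the quantities $\frac23K^{3/2}\pm\Phi_y$ increase along the characteristics and are exchanged at the walls. So $K$ never falls below its initial value.
\end{remark}

\section{Existence of steady weak detonations in a tube}

A dilation of space and time multiplies $\pA$ by a constant, so we may take $R=2$. We work in the frame of the wave. Let $x$ be the distance behind the shock, $w>0$ the axial velocity and $\mathbf V$ the transverse velocity. The total enthalpy is
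\[
H=\frac{\gamma p}{(\gamma-1)\rho}+\frac12\big(w^2+|\mathbf V|^2\big).
\]
We shall solve the mass and momentum equations so that $H$ increases along every streamline, and define $Y$ afterwards.

\subsection{Exact solutions of the mass and momentum equations}

\begin{lemma}\label{lem:par}
Let $a(x,s)$ and $\pi(x)$ be given, with $a(x,1)=0$. Suppose $\Pi$ and $N>0$ satisfy
\begin{equation}\label{ode}
\Pi_s=a_{xx}-\frac{a_x^2}{2N},\qquad \Pi(x,1)=\pi(x),\qquad N-\frac{sa_x^2}N=P+(sa)_s-\Pi .
\end{equation}
Put $p=P+(sa)_s-N$ and $\mathcal D=\partial_x-(sa_x/N)\,\partial_s$, and let $w>0$ solve
\begin{equation}\label{trans}
\mathcal D\log w=-p_x/N .
\end{equation}
Then $\rho=N/w^2$, $w$, $\mathbf V=-wa_x\,y/(2N)$ and $p$ solve the steady mass and momentum equations. The flow is tangent to the wall, and its material derivative is $w\mathcal D$.
\end{lemma}

\begin{proof}
For a function $g(s)$ we have $\nabla_yg=\frac12g_s\,y$, $\dv_y(gy)=2(sg)_s$ and $\dv_y(g\,y\otimes y)=(3g+2sg_s)y$. The axial momentum equation is $(N+p)_x=(sa_x)_s$, which holds by the definition of $p$. With $g=a_x^2/(4N)$, the transverse momentum equation is $(p+4sg)_s=a_{xx}-2g$. This is \eqref{ode}, since $p+4sg=\Pi$. The mass equation $(N/w)_x=(sa_x/w)_s$ then reduces to \eqref{trans}.
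\end{proof}

For each $x$, \eqref{ode} is an ordinary differential equation in $s$. It is solvable on $[0,1]$ if $0<\pi<P$ and $(sa)_s$, $a_x$, $a_{xx}$ are small.

Where $a\equiv0$ we call the flow \emph{parallel}. There $p=\pi(x)$, $N=P-\pi(x)$, and the mass flux $j=\rho w$ depends only on $s$. Formula \eqref{Hplane} holds with $j(s)$ in place of $m$. Hence
\begin{equation}\label{sign}
\text{in a parallel flow,}\qquad \mathcal DH>0\iff(\pi-p_*)\pi'<0 .
\end{equation}
A parallel flow with $j\equiv m$ is a planar flow as in section 2.

\subsection{The transonic section}

\begin{lemma}\label{lem:sonic}
For small $d>0$ there is a smooth flow in a finite section of the tube, with $\mathcal DH>0$, whose states lie within $O(d)$ of the CJ state. Near the downstream end it is parallel with $j\equiv m$, and its pressure at that end is $p_*-2d$. Near the upstream end it is parallel with $p>p_*$, $\int_0^1j\,ds=m$, and $j=m+O(d^3)$ in every $C^l$ norm.
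\end{lemma}

\begin{proof}
Take $\Phi$ from Proposition \ref{prop:tsd} and let $\Psi=\int_{\tau_-}^\tau\Phi$. Then $\Psi_s$ vanishes on $s=1$ and near $\tau=\tau_\pm$. Define $\varepsilon,\ell>0$ by $\varepsilon K(\tau_-)=2d$ and $N_*\ell^2=(\gamma+1)\varepsilon$. Apply Lemma \ref{lem:par} with
\[
\tau=\tau_+-x/\ell,\qquad a=-\varepsilon\ell^2\Psi_s(\tau,s),\qquad \pi=p_*-\varepsilon K(\tau,1),
\]
and with $w=N/m$ at the downstream end $\tau=\tau_-$. All estimates below hold with every derivative in $(\tau,s)$.

Since $a_{xx}=-\varepsilon K_s$ and $a_x^2=O(\varepsilon^3)$, equation \eqref{ode} gives
\[
p=p_*-\varepsilon K+O(\varepsilon^3),\qquad N=N_*+\varepsilon K-\varepsilon\ell^2\Delta\Psi+O(\varepsilon^3).
\]
Also $-\ell\mathcal D=\partial_\tau+O(\varepsilon^2)\partial_s$. By \eqref{trans}, $\ell\mathcal D\log\big(w/(N_*+\varepsilon K)\big)=O(\varepsilon^3)$. Therefore
\[
mw=N_*+\varepsilon K+O(\varepsilon^3),\qquad |\mathbf V|^2=O(\varepsilon^3).
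\]
Insert these expansions in $H$, with $\rho=N/w^2$. Using \eqref{Hplane} and the choice of $\ell$, we obtain
\[
m^2H=\frac{\gamma+1}{\gamma-1}\Big(\frac{N_*^2}2-\varepsilon^2\Big(\frac{K^2}2-\Delta\Psi\Big)\Big)+O(\varepsilon^3).
\]
It follows that
\[
m^2\ell\,\mathcal DH=\frac{\gamma+1}{\gamma-1}\,\varepsilon^2\big(\mathcal N[\Phi]+O(\varepsilon)\big)>0 .
\]
The statements about the two ends follow from Proposition \ref{prop:tsd}(ii)--(iii), the formula $j=N/w$, and conservation of mass.
\end{proof}

\subsection{Cancellation of the shear}

The inflow of the transonic section is slightly sheared, whereas the flow behind a plane shock is uniform. The next lemma joins the two. Let $\|\cdot\|$ be the norm of $W^{k+2,\infty}(0,1)$. Fix pressures $p_{\CJ}<p_2<p_1<p_{\rm N}(D_{\CJ})$.

\begin{lemma}\label{lem:match}
Let $D$ be close to $D_{\CJ}$, and let $j=m\mathrm e^{g(s)}$ with $\int_0^1j\,ds=m$. If $\|g\|$ is below a threshold independent of $D$, there is a $C^{k+1}$ flow on $0\le x\le3$ with $\mathcal DH>0$ and $T>T_{\rm i}$. It is parallel near both ends, with pressure in $(p_*,p_{\rm N})$. Its mass flux is $m$ at $x=0$ and $j(s)$ at $x=3$.
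\end{lemma}

\begin{proof}
Fix $\beta\in C_c^\infty(0,3)$ with $\beta=1$ on $[1,2]$. For small $\epsilon>0$ choose a smooth $\pi$ with $\pi'<0$, $\pi(1)=p_1$, $\pi(2)=p_2$, and $\pi'=-\epsilon$ on $[0,1]\cup[2,3]$. Put $\bar N=P-\pi$. For a small function $\zeta(s)$ of mean zero, apply Lemma \ref{lem:par} with
\[
a=\beta(x)\int_0^1\zeta(\lambda s)\,d\lambda,\qquad\text{so that}\quad (sa)_s=\beta\zeta,\quad a(x,1)=0,
\]
and with $w=N/j$ at $x=3$.

On $[1,2]$ the streamlines are straight. Label them by their position $s$ there, and let $s_{\rm in}(s)$ and $s_{\rm out}(s)$ be their positions at $x=0$ and $x=3$. At each $x$, the position map differs from the identity by $O(\|\zeta\|)$ in norm. By \eqref{trans}, the mass flux $j_0$ at $x=0$ satisfies
\begin{equation}\label{hol}
\log j(s_{\rm out})-\log j_0(s_{\rm in})=\int_0^3\Big(\frac{p_x}N-\frac{\pi'}{\bar N}\Big)dx,
\end{equation}
where the integral is taken along the streamline.

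On $[1,2]$ we have $p=\pi$ and $N=\bar N+\zeta$. The contribution of this interval is
\[
\log\Big(1+\frac\zeta{\bar N(1)}\Big)-\log\Big(1+\frac\zeta{\bar N(2)}\Big)=c_1\zeta+O(\|\zeta\|^2),
\]
with $c_1=1/\bar N(1)-1/\bar N(2)>0$.

On the other two intervals, \eqref{ode} shows that $N-\bar N$, $\Pi-\pi$ and $\Pi_s$ are $O(\|\zeta\|)$ in norm, together with their $x$-derivatives. Likewise $p-\Pi$ and its $x$-derivative are $O(\|\zeta\|^2)$. Therefore
\[
\frac{p_x}N-\frac{\pi'}{\bar N}=\pi'\Big(\frac1N-\frac1{\bar N}\Big)+\frac{\mathcal D(\Pi-\pi)}{\bar N}+O(\|\zeta\|^2).
\]
The first term is $O(\epsilon\|\zeta\|)$. So is the integral of the second, after an integration by parts, because $\Pi=\pi$ at $x=0,1,2,3$ and $\bar N'=\epsilon$. The right side of \eqref{hol} thus equals $c_1\zeta+\mathcal R[\zeta]$, where
\[
\|\mathcal R[\zeta]\|\le C(\epsilon+\|\zeta\|)\|\zeta\|
\]
with $C$ independent of $\epsilon$ and $D$.

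Let $\mathbb P$ subtract the mean over $[0,1]$, and consider the map
\[
\zeta\longmapsto c_1^{-1}\,\mathbb P\big(g\circ s_{\rm out}-\mathcal R[\zeta]\big).
\]
Choose first $\epsilon$, then a radius $r$, and then $\|g\|$ small. The map then sends the set $\{\|\zeta\|\le r,\ \int_0^1\zeta=0\}$ into itself. This set is convex, and it is compact in $C^1$. The map is continuous from it into $C^0$, by continuous dependence for ordinary differential equations, and hence into $C^1$ by compactness. Schauder's theorem gives a fixed point. For this $\zeta$, \eqref{hol} shows that $j_0$ is constant, and conservation of mass gives $j_0=m$.

The flow is of class $C^{k+1}$ and lies within $O(r+\|g\|)$ in $C^1$ of the planar flow with pressure $\pi$. That flow has $H_x>0$ by \eqref{sign} and $T>T_{\rm i}$ by $(\mathbf A)$. Both inequalities persist if $r$ and $\|g\|$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
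For $D>D_{\CJ}$ close to $D_{\CJ}$, the inflow $j$ of Lemma \ref{lem:sonic} satisfies the hypotheses of Lemma \ref{lem:match}. Behind a plane shock of speed $D$ we place the following five sections, in this order.
\begin{enumerate}
\item[(1)] A planar flow whose pressure decreases from $p_{\rm N}$.
\item[(2)] The flow of Lemma \ref{lem:match}.
\item[(3)] A parallel flow with mass flux $j(s)$, whose pressure decreases and stays above $p_*$.
\item[(4)] The flow of Lemma \ref{lem:sonic}.
\item[(5)] A planar flow whose pressure increases from $p_*-2d$ to $p_{\wk}=p_*-d$.
\end{enumerate}
In (1), (3) and (5) the pressure is a free function of $x$. We choose it with nonzero derivative and so that it joins its neighbors smoothly. By \eqref{sign} and the two lemmas, $\mathcal DH>0$ throughout. By $(\mathbf A)$, $T>T_{\rm i}$ throughout.

Define $Y=1-(H-H_0)/q$. By \eqref{RH}, $Y$ decreases from $1$ to $0$ along every streamline. Near the shock and in the last part of (5), we choose the pressure so that
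\[
wY_x=-Y^\nu\pA(T).
\]
By \eqref{Ray} this is a scalar autonomous equation for $Y$. Its solution tends to $0$, and it reaches $0$ at a finite distance if $\nu<1$. In that case we continue the flow by the constant state $U_{\wk}$.

The stream function $\psi=m^{-1}\int_0^s\rho w\,ds'$ satisfies $\mathcal D\psi=0$ and $\psi_s>0$, and it equals $s$ at the shock. So $Z=Z_0(\psi)$ solves \eqref{cat}. Since $\mathcal DY<0$, the map $(x,s)\mapsto(Y,Z)$ is a $C^{k+1}$ diffeomorphism of the reaction zone onto $(0,1]\times Z_0([0,1])$. We can therefore define
\[
f(Y,Z)=-\frac{w\,\mathcal DY}{Y^\nu\pA(T)} .
\]
This function is positive, of class $C^k$, and equal to $1$ for $Y$ near $0$ and near $1$. With $\omega=fY^\nu\pA$ we have $w\mathcal DY=-\omega$ and $w\mathcal DH=q\omega$. These are the reactant and energy equations, so (i)--(iii) hold.

Now let $\nu<1$. Return to the frame of the unburnt gas, and start the piston at a cross-section inside the constant state $U_{\wk}$. There we use the classical planar solution of the inert piston problem \cite{CF}, with $Z=Z_0(s)$.

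\textbf{Case 1}. \emph{$0\le u_{\mathfrak p}\le u_{\wk}$.} The piston produces a centered rarefaction, trivial if $u_{\mathfrak p}=u_{\wk}$, whose head has speed $u_{\wk}+c_{\wk}<D$. No vacuum forms, since
\[
u_{\wk}<p_{\wk}/m<c_{\wk}/\gamma<2c_{\wk}/(\gamma-1).
\]

\textbf{Case 2}. \emph{$u_{\wk}<u_{\mathfrak p}\le u_{\CJ}$.} The piston produces a shock whose speed increases with $u_{\mathfrak p}$. This speed equals $D$ when the state behind the shock is the strong state, whose velocity is $u_{\CJ}+d/m_{\CJ}+O(d^2)>u_{\CJ}$. So the shock is slower than $D$.

In neither case does the wave from the piston reach the reaction zone. Together with the travelling wave, it forms a global entropy solution with front speed $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} G.-Q.~Chen and D.~Wagner, Global entropy solutions to exothermically reacting, compressible Euler equations, J. Differential Equations, 191(2003), 277--322.

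\bibitem{CC} J.~D.~Cole and L.~P.~Cook, Transonic Aerodynamics, North-Holland, Amsterdam, 1986.

\bibitem{CF} R.~Courant and K.~O.~Friedrichs, Supersonic Flow and Shock Waves, Interscience, New York, 1948.

\bibitem{FD} W.~Fickett and W.~C.~Davis, Detonation, University of California Press, Berkeley, 1979.

\bibitem{GS} I.~Gasser and P.~Szmolyan, A geometric singular perturbation analysis of detonation and deflagration waves, SIAM J. Math. Anal., 24(1993), 968--986.

\bibitem{HK} K.~Hu and J.~Kuang, Global well-posedness of shock front solutions to one-dimensional piston problem for combustion Euler flows, arXiv:2202.12554.

\bibitem{KS} A.~R.~Kasimov and D.~S.~Stewart, On the dynamics of self-sustained one-dimensional detonations: a numerical study in the shock-attached frame, Phys. Fluids, 16(2004), 3566--3578.

\bibitem{KL} D.~I.~Ketcheson and R.~J.~LeVeque, Shock dynamics in layered periodic media, Commun. Math. Sci., 10(2012), 859--874.

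\bibitem{KZ} J.~Kuang and Q.~Zhao, Global existence and stability of shock front solution to 1-D piston problem for exothermically reacting Euler equations, J. Math. Fluid Mech., 22(2020), Paper No.~22.

\bibitem{LY} T.-T.~Li and W.-C.~Yu, Boundary Value Problems for Quasilinear Hyperbolic Systems, Duke University Mathematics Series V, Durham, 1985.

\bibitem{MH} X.~C.~Mi, A.~J.~Higgins, H.~D.~Ng, C.~B.~Kiyanda and N.~Nikiforakis, Propagation of gaseous detonation waves in a spatially inhomogeneous reactive medium, Phys. Rev. Fluids, 2(2017), 053201; arXiv:1703.09321.

\bibitem{MTH} X.~C.~Mi, E.~V.~Timofeev and A.~J.~Higgins, Effect of spatial discretization of energy on detonation wave propagation, J. Fluid Mech., 817(2017), 306--338; arXiv:1608.07665.

\bibitem{vN} J.~von Neumann, Theory of detonation waves, OSRD Report No.~549, 1942.

\bibitem{RW} P.~Rajamanickam and A.~D.~Weiss, Speed selection of Chapman--Jouguet and overdriven detonations in fluctuating media, arXiv:2612.08830.

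\bibitem{TZ} B.~Texier and K.~Zumbrun, Transition to longitudinal instability of detonation waves is generically associated with Hopf bifurcation to time-periodic galloping solutions, Comm. Math. Phys., 302(2011), 1--51.

\bibitem{Wh} D.~R.~White, Turbulent structure of gaseous detonation, Phys. Fluids, 4(1961), 465--480.

\bibitem{ZY} X.~Zhang and H.~Yu, Existence of detonation wave solutions to the piston problem for the Zeldovich--von Neumann--D\"oring combustion model, arXiv:2605.04836.

\end{thebibliography}
\end{document}
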